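\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Upper Order of Torsion From Rational Geometric Isogeny Classes and $\Q$-Curves}
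\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E$ be an elliptic curve over a number field $F$ of degree $d$, and suppose that $E$ is geometrically isogenous to an elliptic curve over $\Q$. Bourdon and Genao proved that $\#E(F)[\tors]\ll_\epsilon d^{3+\epsilon}$. We prove the optimal bound
\[
\#E(F)[\tors]\leq \left(\frac{e^\gamma\pi}{\sqrt3}+o(1)\right)d\log\log d,
\]
and we prove it for all $\Q$-curves. For $\Q$-curves without complex multiplication we obtain $\#E(F)[\tors]\ll d$. For non-CM curves in a rational geometric isogeny class, we also show that the torsion subgroup has exponent $O(d^{2/3})$. In that family, replacing either $O$ by $o$ is equivalent to an affirmative answer to Serre's uniformity question.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Merel \cite{Mer96}, the size of the torsion subgroup $E(F)[\tors]$ of an elliptic curve over a number field $F$ is bounded in terms of $d=[F:\Q]$ alone. The correct order of growth is known for curves with complex multiplication (CM). Writing $T_{\mathrm{CM}}(d)$ for the largest such size among CM curves in degree $d$, Clark and Pollack \cite{CP15,CP17} proved that
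\begin{equation}\label{EqCM}
\limsup_{d\to\infty}\frac{T_{\mathrm{CM}}(d)}{d\log\log d}=\frac{e^\gamma\pi}{\sqrt3},
\end{equation}
and that this value is already attained by curves with $j=0$ \cite[Theorems 1.1 and 1.4]{CP17}. One expects that non-CM curves have less torsion than this.

Let $\cI_\Q$ be the family of elliptic curves over number fields which are geometrically isogenous to some elliptic curve over $\Q$. The main theorem of Bourdon and Genao \cite{BG24} states that every $E/F\in\cI_\Q$ satisfies
\[
\exp E(F)[\tors]\ll_\epsilon d^{2+\epsilon}\qquad\text{and}\qquad \#E(F)[\tors]\ll_\epsilon d^{3+\epsilon}.
\]
Better bounds are known for smaller families. For non-CM curves with $j(E)\in\Q$, Bourdon \cite{Bou26} recently obtained the exponents $1/2+\epsilon$ and $1+\epsilon$, improving \cite{CP18} and \cite[Theorem 2]{BG24}. Genao \cite{Gen24} had obtained these exponents within a single geometric isogeny class, with constants depending on the class.

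We determine the upper order of torsion from $\cI_\Q$, including the constant. The proof applies to the larger family of \emph{$\Q$-curves}, the elliptic curves which are geometrically isogenous to all of their Galois conjugates.

\begin{theorem}\label{ThmMain}
There is an absolute constant $c$ such that every non-CM $\Q$-curve $E$ over a number field $F$ satisfies
\[
\#E(F)[\tors]\leq c\cdot[F:\Q].
\]
Consequently, let $T(d)$ be the largest value of $\#E(F)[\tors]$ with $[F:\Q]=d$, where $E/F$ ranges either over $\cI_\Q$ or over all $\Q$-curves. Then
\[
\limsup_{d\to\infty}\frac{T(d)}{d\log\log d}=\frac{e^\gamma\pi}{\sqrt3}.
\]
\end{theorem}

For $\cI_\Q$ there is a finer inequality, which also controls the exponent.

\begin{theorem}\label{ThmExp}
There is an absolute constant $c$ such that every non-CM curve $E/F\in\cI_\Q$ satisfies
\[
(\exp E(F)[\tors])^2\cdot\#E(F)[\tors]\leq c\cdot[F:\Q]^2.
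\]
In particular, $\exp E(F)[\tors]\leq c^{1/3}\cdot[F:\Q]^{2/3}$.
\end{theorem}

Hindry and Silverman \cite[\S3]{HS99} asked whether non-CM curves always satisfy $\#E(F)[\tors]\ll\sqrt{d\log\log d}$. We do not prove this. However, Serre's uniformity question is the only thing separating our bounds for $\cI_\Q$ from that one. The link between the two questions is due to Breuer \cite[\S4.2]{Bre10} and Bourdon \cite[\S7]{Bou26}, and their arguments give the following statement.

\begin{theorem}\label{ThmSerre}
The following are equivalent, where $E/F$ ranges over the non-CM members of $\cI_\Q$ and $d=[F:\Q]\to\infty$.
\begin{enumerate}
\item[(i)] There is an $\ell_0$ such that the mod-$\ell$ Galois representation of every non-CM elliptic curve over $\Q$ is surjective for all primes $\ell>\ell_0$.
\item[(ii)] $\#E(F)[\tors]\ll\sqrt{d\log\log d}$.
\item[(iii)] $\#E(F)[\tors]=o(d)$.
\item[(iv)] $\exp E(F)[\tors]=o(d^{2/3})$.
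\end{enumerate}
\end{theorem}

Ramification at a prime $\ell$ determines the contribution of $\ell$-power torsion to the degree only up to a bounded factor. Losing such a factor at every prime is the source of the $\epsilon$ in \cite{BG24,Bou26}; compare also \cite{Fur24}. The total loss can far exceed $\log\log d$, so we must control entanglement between primes by global arguments.

We do this in two ways. If few primes divide the denominator of $j(E)$, we combine the local height method of \cite{HS99} with an effective open image theorem. Otherwise, we use rank zero quotients of $J_0(M)$ at a prime of multiplicative reduction, in the manner of Mazur \cite{Maz78}. Le Fourn and Lemos \cite{LFL21} used such quotients for a proper subgroup of the normalizer of a non-split Cartan subgroup, and Bourdon \cite[\S1.3]{Bou26} suggested that they should be useful for entanglement. We do not establish a formal immersion at the relevant composite levels. Instead, we use quaternionic theta series to show that too much entanglement would make a nonzero cyclotomic integer more divisible than its size allows.

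\section{Background and Prior Results}\label{SecBack}
Implied constants are absolute unless indicated otherwise, and $\omega(n)$ is the number of primes dividing $n$. A prime is \emph{large} if it exceeds $50$, and \emph{small} otherwise.

\subsection{The Galois action on a geometric isogeny class}
Fix a geometric isogeny class of non-CM $\Q$-curves and a member $E_0/\oQ$. Put $\Lambda_0=\varprojlim E_0[n]$ and $V=\Lambda_0\otimes\Q$, with $\ell$-adic components $V_\ell$. Let $\Gamma$ be the group of pairs $g=(\sigma,\mu)$, where $\sigma\in G_\Q$ and $\mu\colon\sigma E_0\to E_0$ is a quasi-isogeny. It is a central extension of $G_\Q$ by $\Q^\times$, and it acts on $V$ by $x\mapsto\mu(\sigma x)$. Write $\deg g=\deg\mu$, and let $\chi$ be the cyclotomic character. The Weil pairing gives
\[
\det g=\chi(g)\deg g.
\]
Let $m(g)$ be the squarefree integer representing $\deg g$ modulo squares. Then $\sigma\mapsto m(g)$ is a homomorphism $G_\Q\to\Q^\times/\Q^{\times2}$, and it cuts out a multiquadratic number field $k$. Let $D$ be the product of the primes dividing some $m(g)$, so that $[k:\Q]\leq2^{\omega(D)}$.

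We use the description of the class due to Elkies \cite{Elk04}. Its members correspond $G_\Q$-equivariantly to lattices in $V$ up to $\Q^\times$, that is, to tuples of vertices in the Bruhat--Tits trees $\cT_\ell$. Since $G_\Q$ has finite orbits on $\cT_\ell$, it stabilizes a vertex or an edge. An element $g$ moves every vertex an odd distance if $\ell\mid m(g)$, and an even distance otherwise. So for $\ell\nmid D$ we may choose a fixed vertex. For $\ell\mid D$ there is a stable edge, which $g$ reverses exactly when $\ell\mid m(g)$. Choosing an endpoint of each such edge gives the $2^{\omega(D)}$ \emph{central} curves.

From now on $E_0$ is central, and if the class contains a curve over $\Q$ we take $E_0$ to be one, so that $k=\Q$ and $D=1$. In general $E_0$ has a model over $k$ with a $k$-rational cyclic $D$-isogeny. Let
\[
G\subseteq\GL(\Lambda_0)\cong\GL_2(\widehat\Z)
\]
be the image of $\{g\in\Gamma:\deg g=1\}$. It is generated by $-1$ and the adelic Galois image of $E_0/k$, and it is normalized by $\Gamma$. Let $H_\ell\subseteq\GL_2(\Z_\ell)$ be the group of elements of $G$ which are trivial at every prime other than $\ell$. It too is normalized by $\Gamma$.

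Now let $E/F$ belong to the class. Put $d=[F:\Q]$ and $t=\#E(F)[\tors]$, and let $t_\ell$ be the $\ell$-part of $t$. A geometric isogeny $E\to E_0$ identifies the torsion of $E$ with $V/\Lambda$, and $E(F)[\tors]$ with $\Lambda'/\Lambda$, for some lattices $\Lambda\subseteq\Lambda'$. Let $U=\prod U_\ell$ be the subgroup of $\GL(\Lambda)$ acting trivially on $\Lambda'/\Lambda$. Each $\sigma\in G_F$ acts on the torsion of $E$ through a lift to $\Gamma$ of degree $1$. Hence $k\subseteq F$ and
\begin{equation}\label{EqDegree}
d\geq\tfrac12[k:\Q]\cdot[G:G\cap U].
\end{equation}

For $A\subseteq\GL(V_\ell)$ write $\ind(A)=[A:A\cap U_\ell]$. We have $U_\ell\subseteq1+\Hom(\Lambda'_\ell,\Lambda_\ell)$, and $\Hom(\Lambda'_\ell,\Lambda_\ell)$ has index $t_\ell^2$ in $\End(\Lambda_\ell)$. Comparing Haar measures, we get for open $A\subseteq\GL_2(\Z_\ell)$ that
\begin{equation}\label{EqVolume}
\ind(A)\geq\frac{t_\ell^2(1-\ell^{-1})(1-\ell^{-2})}{[\GL_2(\Z_\ell):A]},
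\qquad\text{and likewise}\qquad
[G:G\cap U]\gg\frac{t\varphi(t)}{[\GL_2(\widehat\Z):G]}.
\end{equation}

\subsection{Heights and isogenies}\label{SubHeights}
Let $h(E)$ be the maximum of $1$ and the Weil height of $j(E)$. Comparison with the Faltings height shows that $h(E')\ll h(E)+\log n$ if $E'$ is $n$-isogenous to $E$. We need the following weak forms of two effective results.

\begin{theorem}[Gaudron, R\'emond \cite{GR14}; Lombardo \cite{Lom15}]\label{ThmEffective}
Let $E$ be a non-CM elliptic curve over a number field $K$.
\begin{enumerate}
\item[(a)] If $E'/K$ is geometrically isogenous to $E$, there is a geometric isogeny between them of degree $\ll[K:\Q]^3h(E)^2$.
\item[(b)] The adelic Galois image of $E/K$ has index $\ll([K:\Q]h(E))^{c_0}$ in $\GL_2(\widehat\Z)$, where $c_0$ is absolute.
\end{enumerate}
\end{theorem}

\subsection{Tate curves and the modular curves $X_0(M)$}\label{SubTate}
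Call a prime $r$ \emph{multiplicative} if $j(E_0)$ is non-integral at some place above $r$. Since the class is Galois stable, every member is then non-integral at every place above $r$. Fix an embedding $\oQ\subseteq\oQ_r$, with valuation $v$ such that $v(r)=1$. Over $\oQ_r$, each member of the class is a Tate curve $\Gm/q^\Z$.

Each vertex of $\cT_\ell$ has one \emph{upper} neighbor, the quotient by $\mu_\ell$, with parameter $q^\ell$. The parameters of its $\ell$ \emph{lower} neighbors are the $\ell$th roots of $q$. Thus the parameters of the central curves have valuations $\delta v_0$, where $v_0>0$ is fixed and $\delta$ runs through the divisors of $D$. The decomposition group must fix the unique \emph{lowest} central curve, so $r$ splits completely in $k$.

By a \emph{rank zero form} of level $M$ we mean a $\oQ$-linear combination of weight $2$ newforms $f$ for $\Gamma_0(M)$ with $L(f,1)\neq0$. For every prime $\ell$ there is such a newform of some level $\ell^{n_\ell}$. One can take $n_\ell=1$ if $\ell=11$ or $\ell\geq17$ \cite{Maz77}, and the levels $32,27,125,49,169$ for the other primes \cite{LMFDB}. We write $w_\delta$ for the Atkin--Lehner involutions.

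\begin{lemma}\label{LemLog}
Let $f$ be a rank zero form of level $M$, where $r\nmid M$. Let $\sum c_i(x_i)$ be a $G_\Q$-invariant divisor on $X_0(M)$, with $x_i=w_{\delta_i}(\Gm/q_i^\Z,\mu_M)$ over $\oQ_r$. Then
\[
\sum_ic_i\sum_{m\geq1}\frac{a_m(f|w_{\delta_i})}{m}\,q_i^m=0.
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is a newform, say with $f|w_\delta=\varepsilon_\delta f$. Let $\psi\colon X_0(M)\to A_f$ be the map to the associated quotient of $J_0(M)$ with $\psi(\infty)=0$. The group $A_f(\Q)$ is finite by \cite{KL90}. Therefore $\sum c_i\psi(x_i)$ is torsion, and so is $\psi(w_\delta x)-\varepsilon_\delta\psi(x)=\psi(w_\delta\infty)$.

Let $\log\colon A_f(\oQ_r)\to\oQ_r$ be the homomorphism obtained by integrating the invariant differential which pulls back to $f\,dq/q$. As $r\nmid M$, the map $\psi$ extends over $\Z_r$, and $q$ is a formal parameter along $\infty$. Hence $\log\psi(\Gm/q^\Z,\mu_M)=\sum a_m(f)q^m/m$ whenever $v(q)>0$. The lemma follows because $\log$ kills torsion.
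\end{proof}

We will only use this with $r\geq5$, in which case
\begin{equation}\label{EqDenom}
v(m)\leq(m-1)/4\qquad\text{for all }m\geq1.
\end{equation}

\subsection{Inertia groups}\label{SubInertia}
Let $I_\ell\subseteq G_\Q$ be an inertia group at $\ell$. We define a subgroup $J_\ell\subseteq\Gamma$ of elements of degree $1$, mapping isomorphically onto a subgroup of $I_\ell$ of finite index $e_\ell$.

If $\ell$ is multiplicative, it splits completely in $k$. We put $e_\ell=1$ and let $J_\ell$ be the lift of $I_\ell$ given by the Tate model over $\Q_\ell$. It acts unipotently on $V_{\ell'}$ for $\ell'\neq\ell$.

Otherwise, let $\widetilde E/\overline{\F}_\ell$ be the reduction of $E_0$. If $g=(\sigma,\mu)$ with $\sigma\in I_\ell$, then $\mu$ reduces to an element $\alpha(g)\in\End(\widetilde E)\otimes\Q$ of the same degree, and $g$ acts as $\alpha(g)$ on $V_{\ell'}$ for all $\ell'\neq\ell$. Put $J_\ell=\ker\alpha$. The image of $\alpha$ modulo $\Q^\times$ is a finite group of order $e_\ell$. It embeds in $\mathrm{SO}(3)$ and its elements have order $1,2,3,4$ or $6$, so $e_\ell\mid24$. Let $L/\Q_\ell^{\mathrm{ur}}$ be the corresponding extension of degree $e_\ell$. Then $J_\ell$ gives the Galois action on a quadratic twist of $E_0/L$, and this twist has good reduction by the N\'eron--Ogg--Shafarevich criterion.

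We also write $J_\ell$ for the image of this group in $G$. In both cases, its wild inertia subgroup $W_\ell$ lies in $H_\ell$.

Now let $\ell$ be large, and let $\tau_\ell\in\Gamma$ lift a generator of the tame quotient of $I_\ell$. Then $\chi(\tau_\ell)$ is a primitive root modulo $\ell$, and is $1$ modulo every other prime. As $e_\ell$ is prime to $\ell$, it is the order of $\alpha(\tau_\ell)$ modulo $\Q^\times$ in the case of potentially good reduction. Thus $e_\ell\in\{1,2,3,4,6\}$, and after scaling $\tau_\ell$ we have the following.
\begin{itemize}
\item If $e_\ell=2$, then $\alpha(\tau_\ell)^2=-m(\tau_\ell)$.
\item If $e_\ell=4$, then $\alpha(\tau_\ell)=1+i$ with $i^2=-1$.
\item If $3\mid e_\ell$, then $\alpha(\tau_\ell)$ generates $\Q(\sqrt{-3})$.
\item If $e_\ell\neq2$, then $m(\tau_\ell)\in\{1,2,3\}$.
\end{itemize}
By Serre \cite[\S\S1.9--1.12]{Ser72}, one of three cases occurs.
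\begin{enumerate}
\item[(O)] The reduction is ordinary or multiplicative, and $J_\ell$ is triangular on $V_\ell$ with diagonal characters $\chi$ and $1$. (This description is also valid for small $\ell$.)
\item[(S1)] The reduction is supersingular, and all points of order $\ell$ have the same valuation in the formal group. The image of $J_\ell$ modulo $\ell$ is the group of $e_\ell$th powers in a non-split Cartan subgroup.
\item[(S2)] The reduction is supersingular, and there is a canonical subgroup. The image of $J_\ell$ modulo $\ell$ is triangular, of order divisible by $\ell$. Its diagonal characters are $\vartheta^a$ and $\vartheta^{e_\ell-a}$, where $0<a<e_\ell$ and the fundamental character $\vartheta\colon J_\ell\to\F_\ell^\times$ is surjective.
\end{enumerate}

We also use a standard ramification estimate; see \cite{Smi23} for finer results of this kind.

\begin{lemma}\label{LemSS}
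If the reduction at a prime $\ell$ is potentially supersingular, then $\ind(J_\ell)\geq t_\ell/48$.
\end{lemma}
\begin{proof}
Let $L'/L$ be the fixed field of $J_\ell\cap U_\ell$, with normalized valuation $v'$. There is an isogenous curve $A/L'$ with good reduction whose formal group contains a group $T$ of $t_\ell$ rational points. We may assume $t_\ell>1$. Choose $T'\subset T$ of index $\ell$. On formal groups, $A\to A/T'$ is a unit times $\prod_{P\in T'}(z-z(P))$. So a point of $T\setminus T'$ maps to a point of order $\ell$ whose valuation is at least $t_\ell/\ell$. Such a point has valuation at most $v'(\ell)/(\ell-1)$. Hence $e_\ell[L':L]=v'(\ell)\geq t_\ell/2$.
\end{proof}

\section{Linear Bounds for Curves with Few Multiplicative Primes}
In this section we prove Theorem \ref{ThmMain} when the number of multiplicative primes is bounded. The first step is a weighted form of the argument of Hindry and Silverman \cite{HS99}. Its archimedean part is a smoothing argument of Elkies.

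Let $E/F$ be any elliptic curve, put $d=[F:\Q]$, and let $T\subseteq E(F)$ be a subgroup of order $t\geq2$. In this section $v$ runs through the embeddings of $F$ into $\C$ and into the fields $\oQ_r$. Let $\mathcal V$ be the set of those $v$ which are complex or satisfy $|j(E)|_v>1$. For $v\in\mathcal V$, uniformize $E$ as $\Gm/q_v^\Z$, where in the complex case $q_v=e^{2\pi i\tau}$ with $\tau$ in the standard fundamental domain. Put $y_v=-\log|q_v|$, and let $\theta_v\colon T\to\R/\Z$ be the character induced by $u\mapsto\log|u|/\log|q_v|$. Then
\begin{equation}\label{EqSumY}
\sum_{v\in\mathcal V}y_v\asymp d\cdot h(E).
\end{equation}

\begin{lemma}\label{LemHS}
For every character $\theta\colon T\to\R/\Z$, one has
\[
\sum_{v\in\mathcal V,\ \theta_v=\theta}y_v\ll\frac{d\,(h(E)+\log t)}{t}.
\]
\end{lemma}
\begin{proof}
Let $\lambda_v$ be the N\'eron local heights, normalized as in \cite[Chapter VI]{Sil94}. Put $c(P)=1+\cos2\pi\theta(P)\in[0,2]$ and
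\[
\Sigma_v=\sum_{\substack{P,Q\in T\\ P\neq Q}}c(P)c(Q)\lambda_v(P-Q),\qquad Z_v=\Big|\sum_{P\in T}c(P)e^{2\pi i\theta_v(P)}\Big|^2.
\]
Torsion points have canonical height zero, so $\sum_v\Sigma_v=0$. If $v\notin\mathcal V$ then $\lambda_v\geq0$. If $\theta_v=\theta$, taking real parts shows that $Z_v\geq t^2/4$.

Let $v\in\mathcal V$ be non-archimedean. Tate's formula gives $\lambda_v\geq\frac12y_vB_2(\theta_v)$, where $\frac12B_2(x)=\sum_{n\neq0}e^{2\pi inx}/(4\pi^2n^2)$. Adding and subtracting the terms with $P=Q$, we get
\[
\Sigma_v\geq\frac{y_vZ_v}{4\pi^2}-O(ty_v).
\]

Let $v$ be complex, and put $A=\operatorname{Im}\tau\geq\sqrt3/2$. On $\C/(\Z+\Z\tau)$, the function $\lambda_v$ has mean zero and satisfies $\Delta\lambda_v=2\pi(A^{-1}-\delta_0)$. So its Fourier coefficients are nonnegative. The character inducing $e^{2\pi i\theta_v}$ has coefficient $y_v/4\pi^2$, and its eigenvalue for $-\Delta$ is $4\pi^2/A^2<53$. Put $\lambda^*=e^{\Delta/t}\lambda_v$. Positivity of the heat kernel gives $\lambda_v\geq\lambda^*-2\pi/(At)$. The product formula for $\lambda_v$ gives $\lambda_v(z)\leq y_v/12+\log^+(1/|z|)+O(1)$, where $|z|$ is the distance to the origin. Hence $\lambda^*(0)\ll y_v+\log t$. Expanding $\lambda^*$ in its Fourier series, we get
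\[
\Sigma_v\geq e^{-53}\,\frac{y_vZ_v}{4\pi^2}-O\big(t(y_v+\log t)\big).
\]
Now sum over $v$ and use \eqref{EqSumY}.
\end{proof}

\begin{proposition}\label{PropFew}
If $E/F$ is a non-CM $\Q$-curve with $s$ multiplicative primes, then $\#E(F)[\tors]\ll(s+1)[F:\Q]$.
\end{proposition}
\begin{proof}
Take $T=E(F)[\tors]$; we may assume $t>d$. Since $\#\mathcal V\leq(s+1)d$, some $v$ has $y_v\gg h(E)/(s+1)$ by \eqref{EqSumY}. Lemma \ref{LemHS} with $\theta=\theta_v$ gives
\[
t\ll(s+1)\,d\left(1+\frac{\log t}{h(E)}\right).
\]
So we may assume $h(E)<\log t$. Both $E$ and $E_0$ are defined over $F$, so Theorem \ref{ThmEffective}(a) gives $h(E_0)\ll\log t$. Applied to the cyclic $D$-isogeny of $E_0/k$, it also gives $D\ll8^{\omega(D)}(\log t)^2$. As $8^{\omega(D)}\ll D^{1/2}$, we find that $[k:\Q]\leq D\ll(\log t)^4$. By Theorem \ref{ThmEffective}(b), the index of $G$ in $\GL_2(\widehat\Z)$ is $\ll(\log t)^{5c_0}$. Now \eqref{EqDegree} and \eqref{EqVolume} give $d\gg t\varphi(t)/(\log t)^{5c_0}\gg t$.
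\end{proof}

\section{Galois Images at a Single Prime}\label{SecSingle}
From now on we assume that one of the following holds.
\begin{enumerate}
\item[(A)] There are at least two multiplicative primes $r\geq5$.
\item[(B)] The curve $E_0$ is defined over $\Q$.
\end{enumerate}
By Proposition \ref{PropFew}, case (A) suffices for Theorem \ref{ThmMain}. Case (B) is needed for Theorems \ref{ThmExp} and \ref{ThmSerre}.

We begin with a substitute for Mazur's isogeny theorem. It is a variant of the integrality theorems of Mazur \cite{Maz78}, Momose \cite{Mom86}, and Hashimoto, Keller and Le Fourn \cite{HKL25}. Paths in trees are always without backtracking.

\begin{lemma}\label{LemPaths}
Assume (A), and let $\ell$ be any prime.
\begin{enumerate}
\item[(a)] The group $G_\Q$ stabilizes no path in $\cT_\ell$ of length at least $4n_\ell-2$.
\item[(b)] If $\ell\geq17$ and $G_\Q$ stabilizes an edge of $\cT_\ell$, then there is an element $\pi_\ell\in\Gamma$ of degree $\ell$. In particular, $\ell\mid D$.
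\end{enumerate}
\end{lemma}
\begin{proof}
Choose a multiplicative prime $r\geq5$ with $r\neq\ell$. Put $n=n_\ell$, and let $f$ be a rank zero newform of level $\ell^n$. Let $\Omega$ be the $G_\Q$-set of central tuples of vertices at the primes other than $\ell$, and let $o_0$ be its lowest element.

An element of $\Omega$ and an oriented path of length $n$ in $\cT_\ell$ determine a point of $X_0(\ell^n)$. Suppose the path is monotone, and let $q$ be the Tate parameter at its lower end. The point is $(\Gm/q^\Z,\mu_{\ell^n})$ if the path ascends, and is the image of this under $w_{\ell^n}$ if it descends. Its contribution to Lemma \ref{LemLog} is $\pm(q+a_2q^2/2+\cdots)$, with a sign depending only on the direction. All curves used below have $j$-invariant in a multiquadratic field, so $v(q)\geq1/2$. By \eqref{EqDenom}, the first term of each series then has strictly smaller valuation than the others.

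(a) Suppose a stable path has vertices $0,1,\dots,L$ with $L\geq4n-2$. It ascends to some vertex $s$ and then descends, and by symmetry we may assume $s\leq L/2$. If $0<s<n$, delete $s$ edges at each end. We may thus assume that $L\geq2n$, and that $s=0$ or $n\leq s\leq L/2$.

The subpaths from $L-n$ to $L$ and from $n$ to $0$ are monotone, and $G_\Q$ permutes them. Summing the corresponding points over $\Omega$ gives an invariant divisor. If $s<L/2$, the sum in Lemma \ref{LemLog} has a unique term of least valuation, coming from $o_0$ and the vertex $L$. If $s=L/2$, both subpaths descend, and the two terms of least valuation add up to $\pm(1+\zeta)q$ for a primitive $\ell^s$th root of unity $\zeta$. Here $1+\zeta$ is a unit at $r$, since $\ell^s>2$. In both cases the sum is nonzero, a contradiction.

(b) Orient the edge, and take the Galois orbit of the pair consisting of $o_0$ and this oriented edge. If no element of $G_\Q$ fixes $o_0$ and reverses the edge, the orbit has just one member above $o_0$. The sum in Lemma \ref{LemLog} then has a unique term of least valuation, which is impossible. So such an element exists, and any lift $g$ of it has $m(g)=\ell$.
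\end{proof}

\begin{proposition}\label{PropTypes}
Every large prime $\ell$ is of one of the following types.
\begin{itemize}
\item \emph{Full:} $\ell\nmid D$, and the image of $G$ modulo $\ell$ contains $\SL_2(\F_\ell)$.
\item \emph{Non-split:} $\ell\nmid D$, and $G_\Q$ acts on $\PP(E_0[\ell])$ through the normalizer $C_{ns}^+(\ell)$ of a non-split Cartan subgroup $C_{ns}(\ell)$.
\item \emph{Borel:} $\ell\mid D$.
\end{itemize}
If $\ell$ is non-split, then case (S1) holds, and $G_\Q$ does not act through $C_{ns}(\ell)$. If $3\mid e_\ell$ for one non-split prime, then all non-split primes are congruent to $2$ modulo $3$.
\end{proposition}
\begin{proof}
In case (B), the division into types is due to Mazur \cite{Maz78}, Serre \cite[\S8.4]{Ser81}, and Bilu, Parent and Rebolledo \cite{BPR13}. In case (A), let $\ell\nmid D$. By Lemma \ref{LemPaths}, $G_\Q$ stabilizes no point and no pair of points of $\PP(E_0[\ell])$. In each of the cases (O), (S1) and (S2), the projective image of $J_\ell$ contains an element of order greater than $5$. Dickson's classification now shows that $\ell$ is full or non-split.

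Let $\ell$ be non-split. A nontrivial element of the projective image of $C_{ns}^+(\ell)$ which fixes a line has order $2$. This rules out (O) and (S2). A Frobenius element conjugates tame inertia by the $\ell$th power, so it does not centralize the image of $J_\ell$ and lies outside $C_{ns}(\ell)$.

Finally, suppose $3\mid e_\ell$. Then $\Q(\sqrt{-3})$ embeds in the endomorphism algebra of a supersingular curve, so $\ell\equiv2\pmod3$. Moreover, some element of $G$ has characteristic polynomial $x^2+x+1$ at every $\ell'\neq\ell$. If $\ell'$ is non-split, this is a non-scalar element of $C_{ns}(\ell')$, so $\ell'\equiv2\pmod3$.
\end{proof}

For non-split $\ell$, put $R_\ell=1+\ell M_2(\Z_\ell)$. For Borel $\ell$, the group $G$ is upper triangular modulo $\ell$ in a suitable basis, and we let $R_\ell$ be the group of matrices which are upper unipotent modulo $\ell$. In both cases $R_\ell$ is a pro-$\ell$ group normalized by $\Gamma$, and the image of $G$ modulo $R_\ell$ has order prime to $\ell$. Borel primes occur only in case (A). For them the image lies in $\F_\ell^\times\times\F_\ell^\times$, and $\pi_\ell$ interchanges the two factors.

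\begin{lemma}\label{LemH}
\begin{enumerate}
\item[(a)] If $\ell$ is full, then $H_\ell$ contains $\SL_2(\Z_\ell)$ and has index at most $\ell-1$ in $\GL_2(\Z_\ell)$.
\item[(b)] If $\ell$ is Borel and case (O) holds, then $H_\ell\supseteq R_\ell$.
\item[(c)] For any prime $\ell$, if (B) or (O) holds, then $[\GL_2(\Z_\ell):H_\ell]\ll_\ell1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $\ell$ we have $\det W_\ell=1+\ell\Z_\ell$. So in (a) and (b) it is enough to treat matrices of determinant $1$.

(a) Let $G_\ell$ be the projection of $G$ at $\ell$. By Goursat's lemma, $G_\ell/H_\ell$ is a subquotient of $\prod_{\ell'\neq\ell}\GL_2(\Z_{\ell'})$, in which $\PSL_2(\F_\ell)$ does not occur. So $\PSL_2(\F_\ell)$ occurs in $H_\ell$, and therefore $H_\ell\supseteq\SL_2(\Z_\ell)$. See \cite[IV, \S3.4]{Ser68} for these facts.

(b) Suppose the image of $G$ modulo $\ell$ had order prime to $\ell$. It would be diagonalizable and non-scalar, so $G$ would fix exactly two neighbors of each endpoint of the central edge. This gives a $G_\Q$-stable path of length $3$, contrary to Lemma \ref{LemPaths}. So some $g\in G$ is a nontrivial unipotent modulo $\ell$.

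Choose $\tau\in J_\ell$ whose diagonal entries modulo $\ell$ have ratio $u\neq\pm1$, and let $h=[\tau,g]$. Then $h_\ell$ lies in $R_\ell\cap\SL_2(\Z_\ell)$ and is nontrivial modulo $\ell$. At another non-split or Borel prime $\ell'$, the element $\tau$ is unipotent, so $h_{\ell'}\in R_{\ell'}$. By (a), we can remove the components of $h$ at all full primes and remain in $G$. For small $\ell'$, the group $\GL_2(\Z_{\ell'})$ has order prime to $\ell$. Taking the pro-$\ell$ part of the modified element, we conclude that $h_\ell\in H_\ell$.

The Frattini quotient of $R_\ell\cap\SL_2(\Z_\ell)$ is $\F_\ell^2$, via $\left(\begin{smallmatrix}a&b\\ \ell c&a'\end{smallmatrix}\right)\mapsto(b,c)$. On it, $\tau$ has the distinct eigenvalues $u^{\pm1}$, and $\pi_\ell$ interchanges the eigenlines. The image of $H_\ell\cap R_\ell\cap\SL_2(\Z_\ell)$ is nonzero and stable under both, so it is everything.

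(c) Suppose the index tends to infinity along a sequence of isogeny classes. Choosing bases and passing to a subsequence, we may assume that the images of $G_\Q$ lie in one compact subgroup of $\PGL_2(\Q_\ell)$. We may also assume that they converge in the Hausdorff metric to a closed subgroup $\mathcal G$, and that the groups $H_\ell$ converge to a closed subgroup $H$. Then $\mathcal G$ normalizes the Lie algebra $\mathfrak h$ of $H$.

It suffices to show that $\mathfrak h=\mathfrak{gl}_2$. Indeed, $H$ then contains $K_n=1+\ell^nM_2(\Z_\ell)$ for some $n\geq2$. Far along the sequence, $H_\ell\cap K_n$ surjects onto the Frattini quotient $K_n/K_{n+1}$. Thus $H_\ell\supseteq K_n$, a contradiction.

Put $z=(1+\ell)^{24}$. Each $H_\ell$ contains an element of $W_\ell$ with determinant $z$, so $\mathfrak h\not\subseteq\mathfrak{sl}_2$. In case (O), this element has eigenvalues $z$ and $1$, so $\mathfrak h$ contains an idempotent of rank one. In the supersingular case, Lemma \ref{LemSS} applied to $E_0[\ell^n]$ shows that $H$ has at least $\ell^{2n}/48$ elements modulo $\ell^n$ for all $n$, so $\dim\mathfrak h\geq2$.

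Under (B), the $\ell$-adic image has index bounded in terms of $\ell$ \cite{Ara08}, so $\mathcal G$ is open. Then $\mathfrak h$ is a non-scalar ideal of $\mathfrak{gl}_2$ other than $\mathfrak{sl}_2$, and we are done.

Under (A) and (O), we are done unless $\mathfrak h$ is solvable. In that case $\mathfrak h$ has one or two common eigenlines over $\oQ_\ell$. They are $\Q_\ell$-rational, being eigenlines of the idempotent. So the compact group $\mathcal G$ stabilizes an end or a pair of ends of $\cT_\ell$, and hence stabilizes arbitrarily long paths. The stabilizer of a path is open, so this contradicts Lemma \ref{LemPaths}(a) far along the sequence.
\end{proof}

Put $P_\ell=H_\ell\cap R_\ell$ if $\ell$ is non-split or Borel, and $P_\ell=H_\ell$ otherwise. It is essential that the next proposition loses no constant factor at large primes.

\begin{proposition}\label{PropWild}
Let $\ell\mid t$. If $\ell$ is small, then $\ind(P_\ell)\gg t_\ell$. If $\ell$ is large, then
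\[
\ind(P_\ell)\geq\begin{cases}(1-\ell^{-2})\,t_\ell&\text{if $\ell$ is full},\\ t_\ell/\ell^2&\text{if $\ell$ is non-split},\\ t_\ell/\ell&\text{if $\ell$ is Borel}.\end{cases}
\]
\end{proposition}
\begin{proof}
For small $\ell$, use Lemma \ref{LemSS} in the supersingular case, and Lemma \ref{LemH}(c) with \eqref{EqVolume} otherwise. For full $\ell$, Lemma \ref{LemH}(a) and \eqref{EqVolume} give
\begin{equation}\label{EqFull}
\ind(P_\ell)\geq(1-\ell^{-2})\,t_\ell^2/\ell.
\end{equation}
For Borel $\ell$ in case (O), the group $P_\ell=R_\ell$ has index $(\ell+1)(\ell-1)^2$ in $\GL_2(\Z_\ell)$. Thus $\ind(P_\ell)\geq\max(1,t_\ell^2/\ell^3)\geq t_\ell/\ell$.

The remaining cases are supersingular, and $W_\ell\subseteq P_\ell$. The image of $J_\ell$ modulo that of $W_\ell$ is cyclic, of order less than $\ell^a$, where $a=2$ for non-split $\ell$ and $a=1$ for Borel $\ell$. By Lemma \ref{LemSS}, $\ind(W_\ell)>t_\ell/(48\ell^a)$. The left side is a power of $\ell$ and $\ell>48$, so $\ind(W_\ell)\geq t_\ell/\ell^a$.
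\end{proof}

\section{Lower Bounds for Galois Orbits at Non-split Primes}\label{SecOrbits}
This section bounds the entanglement between non-split primes. For such a prime $\ell$, put $e'_\ell=2$ if $e_\ell=4$, and $e'_\ell=e_\ell$ otherwise. Then $e'_\ell$ divides $6$, and it divides $\ell+1$ by Proposition \ref{PropTypes}. So the subgroup $C_\ell\subseteq C_{ns}(\ell)$ of index $e'_\ell$ contains the scalars. The set
\[
X_\ell=(E_0[\ell]\setminus\{0\})/C_\ell\cong\Z/e'_\ell\Z
\]
is a quotient of $\PP(E_0[\ell])$, and $G_\Q$ acts on it by maps $x\mapsto\pm x+a$.

\begin{theorem}\label{ThmOrbits}
Let $N$ be a product of distinct non-split primes, and let $X=\prod_{\ell\mid N}X_\ell$. Then every $G$-orbit in $X$ has size $\gg\#X$.
\end{theorem}

We need two lemmas. The first is a weighted form of the Bierbrauer--Friedman bound for orthogonal arrays \cite{Bie95,Fri92}. Functions on a finite product $\prod X_\ell$ decompose orthogonally into components indexed by sets $I$ of coordinates. The $I$-component depends only on the coordinates in $I$, and has mean zero in each of them.

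\begin{lemma}\label{LemArray}
Suppose $2\leq\#X_\ell\leq6$ for all $\ell$, and let $\beta_\ell\geq0$ have sum $1$. Let $O\subseteq\prod X_\ell$ have density $\rho$ with $0<\rho<1/11$. Then $1_O$ has a nonzero $I$-component for some $I\neq\emptyset$ with $\sum_{\ell\in I}\beta_\ell\leq11/12$.
\end{lemma}
\begin{proof}
Let $A_\ell$ be the operator which averages a function over the $\#X_\ell-1$ other values of the $\ell$-coordinate, and put $A=\sum\beta_\ell A_\ell$. On $I$-components, $A$ acts by a scalar which is at most $1-\frac65\sum_{\ell\in I}\beta_\ell$. If the lemma failed, this scalar would be less than $-1/10$ on every nonzero nonconstant component of $1_O$. Then $0\leq\langle1_O,A1_O\rangle\leq\rho^2-(\rho-\rho^2)/10$, so $\rho\geq1/11$.
\end{proof}

The second lemma supplies rank zero forms with a long gap in their $q$-expansions.

\begin{lemma}\label{LemTheta}
Let $M'$ be a product of an odd number of distinct odd primes, all congruent to $2$ modulo $3$. If $\gcd(n,M')=1$ and $12n^2\leq M'$, then there is a rank zero form of level $M'$ with integer coefficients such that $f=6q^n+O(q^{2n})$.
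\end{lemma}
\begin{proof}
The definite quaternion algebra of discriminant $M'$ has a maximal order $\cO$ containing $\mathfrak o=\Z[\zeta_3]$. The trace form of $\cO$ has determinant $M'^2$. If $x\in\cO\setminus\mathfrak o$, then $\mathfrak o+\mathfrak ox$ is a sublattice of full rank with determinant at most $(3\operatorname{Nrd}x)^2$. Therefore
\begin{equation}\label{EqShort}
x\in\cO\ \text{ and }\ \operatorname{Nrd}x<M'/3\quad\Longrightarrow\quad x\in\mathfrak o.
\end{equation}

For $a$ prime to $M'$ we have $\cO/a\cO\cong M_2(\Z/a\Z)$, and $(\Z/a\Z)^2$ is free of rank one over $\mathfrak o/a\mathfrak o$. Let $\mathfrak a_a\subseteq\cO$ be the annihilator of a generator. This is a left ideal of reduced norm $a$, and $\mathfrak a_a\cap\mathfrak o=a\mathfrak o$. Put $\Theta_a=\sum_{x\in\mathfrak a_a}q^{\operatorname{Nrd}(x)/a}$. By \eqref{EqShort},
\[
\Theta_n=1+6q^n+O(q^{2n})\qquad\text{and}\qquad\Theta_{2n}=1+O(q^{2n}).
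\]
We take $f=\Theta_n-\Theta_{2n}$.

By Eichler's theory of Brandt matrices \cite{Eic73}, the theta series of a left ideal $\mathfrak a$ is a fixed multiple of $\sum_\phi\phi(\cO)\phi(\mathfrak a)f_\phi$. Here $\phi$ runs through a real orthonormal Hecke eigenbasis of the functions on left ideal classes, and $f_\phi$ is the corresponding eigenform. The constant function gives an Eisenstein series, which cancels in $f$. The other $f_\phi$ are newforms of level $M'$.

Since $\mathfrak o$ has class number one, $\phi(\cO)$ is, up to a positive factor, the period of $\phi$ along the torus of $\Q(\sqrt{-3})$. Waldspurger's theorem \cite{Wal85} (see also \cite{Gro87}) says that if this period is nonzero, then $L(f_\phi,1)L(f_\phi\otimes\chi_{-3},1)\neq0$. So $f$ is a rank zero form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmOrbits}]
We may assume that $N$ exceeds any given absolute constant. In Steps 1--4 we suppose that there is a multiplicative prime $r\geq5$.

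\emph{Step 1: an invariant function of smaller level.} Discard the coordinates with $\#X_\ell=1$, and the fewer than $20$ coordinates with $\ell>N^{1/20}$. It suffices to show that every orbit $O$ in the remaining product has density at least $1/11$. Suppose not, and apply Lemma \ref{LemArray} with $\beta_\ell$ proportional to $\log\ell$. We obtain a divisor $M$ of $N$ with
\[
1<M\leq N^{11/12},
\]
and a nonzero $G$-invariant function $\xi$ on $\prod_{\ell\mid M}X_\ell$ with mean zero in each coordinate. After clearing denominators, $\xi$ is integer valued and $|\xi|\leq12^{\omega(N)}\leq N$. We regard $\xi$ as a function on the cyclic subgroups $C\subseteq E_0$ of order $M$.

\emph{Step 2: a cyclotomic integer.} We may take $E_0$ to be the lowest central curve at $r$; let $q\in\Q_r$ be its Tate parameter. Non-split primes are supersingular, so $r\nmid N$. For $\ell\mid N$, the image of $G$ modulo $\ell$ has no element of order $\ell$, and hence $\ell\mid v(q)$. Thus an $M$th root $u$ of $q$ has $v(u)\geq N/M$.

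Let $\zeta$ be a primitive $M$th root of unity. The cyclic subgroups of order $M$ which meet $\mu_M$ trivially are the groups $C(b)=\langle\zeta^bu\rangle$ with $b\in\Z/M\Z$. For $n$ prime to $M$, put
\[
K(n)=\sum_{b\bmod M}\xi(C(b))\,\zeta^{nb}.
\]
These numbers are the Galois conjugates of $K(1)$.

We claim that they are nonzero. For $\ell\mid M$, the residue of $b$ modulo $\ell$ parametrizes $\PP(E_0[\ell])\setminus\{\mu_\ell\}$, which surjects onto $X_\ell$. If a function on $X_\ell$ has vanishing Fourier coefficients in $b$ at all nonzero frequencies, it is constant. So taking these coefficients is injective on functions of mean zero. A tensor product of injective linear maps is injective, so some $K(n)$ is nonzero, which proves the claim. As $|K(n)|\leq N^2$, taking the norm gives
\begin{equation}\label{EqUpper}
\sum_{n\in(\Z/M\Z)^\times}v(K(n))\leq2M\log N.
\end{equation}

\emph{Step 3: divisibility.} Write $M=M'M''$. Suppose that $n$ is prime to $M$, and that $f=aq^n+O(q^{2n})$ is a rank zero form of level $M'$ with algebraic integer coefficients and $v(a)=0$. We claim that
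\begin{equation}\label{EqLower}
v(K(n))\geq\frac{nN}{2M}.
\end{equation}

Write each $C$ as $C'\times C''$, with factors of orders $M'$ and $M''$. Put $x_C=w_{M'}(E_0/C'',C/C'')\in X_0(M')$, and let $\delta'$ and $\delta''$ be the orders of $C'\cap\mu_M$ and $C''\cap\mu_M$. Then
\[
x_C=w_{\delta'}(\Gm/q_C^\Z,\mu_{M'}),\qquad v(q_C)=\delta'\delta''^2v(u),\qquad q_{C(b)}=\zeta^bu.
\]
The divisor $\sum\xi(C)(x_C)$ is $G_k$-invariant, and we apply Lemma \ref{LemLog} to its trace from $k$ to $\Q$. The conjugate divisors have the same shape, but they come from other central curves. Their parameters therefore have valuation at least $2\delta'v(u)$.

On the new subspace of squarefree level, $a_m(f|w_{\delta'})=\mu(\delta')a_{\delta'm}(f)$, with $\mu$ the M\"obius function. So a term can be nonzero only if $\delta'm\geq2n$, or if $\delta'=1$ and $m=n$. The terms with $m=n$ coming from the subgroups $C(b)$ of $E_0$ add up to $aK(n)u^n/n$. Every other nonzero term has $v(q_C^m)\geq2nv(u)$. Since $v(q_C)\geq1$, it follows from \eqref{EqDenom} that such a term has valuation at least $\frac32nv(u)$. The whole sum vanishes, so $v(K(n))\geq\frac12nv(u)$. This proves \eqref{EqLower}.

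\emph{Step 4: the contradiction.} First let $M'$ be a prime factor of $M$, and let $f$ be a rank zero newform. Then \eqref{EqLower} holds with $n=1$. Together with \eqref{EqUpper}, this gives
\begin{equation}\label{EqFirst}
v(K(1))\geq\tfrac12N^{1/12}\qquad\text{and}\qquad M\gg N^{1/2}/\log N.
\end{equation}

Suppose $\#X_\ell=2$ for all $\ell\mid M$. Then $\xi$ is an integer $c$, with $|c|\leq N$, times a product of sign functions of the separate coordinates. Hence $K(1)=c\prod_{\ell\mid M}K_\ell$, where $K_\ell\in\Z[\zeta_\ell]$ is nonzero and its conjugates have absolute value at most $\ell$. Taking norms one factor at a time gives
\[
v(K(1))\leq\log N+\sum_{\ell\mid M}\ell\log\ell\ll N^{1/20}\log N.
\]
This contradicts \eqref{EqFirst}.

Otherwise $3\mid e_\ell$ for some $\ell\mid M$, so all primes dividing $M$ are $2$ modulo $3$ by Proposition \ref{PropTypes}. Removing at most one prime from $M$, we get $M'\geq MN^{-1/20}$ with an odd number of prime factors. Put $y=\sqrt{M'/12}$; by \eqref{EqFirst} we have $y\gg N^{1/5}$. Lemma \ref{LemTheta} shows that \eqref{EqLower} holds for every prime $n\in[y/2,y]$ not dividing $M$, and there are $\gg y/\log N$ of these. Now \eqref{EqUpper} gives
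\[
\frac{N^{19/20}}{\log N}\ll\frac{y^2}{\log N}\cdot\frac NM\ll M\log N\leq N^{11/12}\log N,
\]
which is false for large $N$.

\emph{Step 5: no multiplicative prime $r\geq5$.} We are now in case (B). Apply Lemma \ref{LemHS} to $T=E_0[N]$ over $F=\Q(E_0[N])$. Above one of the places $2,3,\infty$, all $[F:\Q]$ embeddings have $y_v\gg h(E_0)$. Their characters $\theta_v$ run evenly through one Galois orbit of characters of order $N$. The index of $G$ in $\GL_2(\widehat\Z)$ is at least $N$, so Theorem \ref{ThmEffective}(b) gives $\log N\ll h(E_0)$. Lemma \ref{LemHS} therefore shows that this orbit has size $\gg N^2$. Taking kernels, we get an orbit of size $\gg N^2/\varphi(N)\geq\#\PP^1(\Z/N\Z)$ on cyclic subgroups of order $N$. So \emph{some} orbit in $X$ has size $\gg\#X$.

The image of $G$ in the affine group of $X$ has a normal Sylow $3$-subgroup $A$, consisting of translations. Write $X/A\cong\F_2^a\times\F_3^b$. The action on $\F_3^b$ is through a $2$-group, so it has a fixed point. With that point as origin it is diagonalizable with eigenvalues $\pm1$, so it factors through a group of order at most $2^b$. All orbits thus have density at most $(2/3)^b$, and therefore $b\ll1$. The subgroup acting trivially on $\F_3^b$ has bounded index, contains $A$, and acts on $X/A$ by translations. Its orbits in $X$ all have the same size, and the theorem follows.
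\end{proof}

\section{The Proof of Theorem \ref{ThmMain}}
The next proposition recovers the factors $\ell^2$ and $\ell$ which are missing from Proposition \ref{PropWild}.

\begin{proposition}\label{PropTame}
Let $S$ be a finite set of non-split primes, and $B$ a finite set of Borel primes. For $\ell\in S$, choose a nonzero $x_\ell\in E_0[\ell]$. For $\ell\in B$, let $\kappa_\ell\colon G\to\F_\ell^\times$ be one of the two diagonal characters. Let $U^*\subseteq G$ be the subgroup which fixes every $x_\ell$ and is killed by every $\kappa_\ell$. Then
\[
[k:\Q]\cdot[G:U^*]\gg\prod_{\ell\in S}\ell^2\prod_{\ell\in B}\ell.
\]
\end{proposition}
\begin{proof}
We work in the image $\overline G$ of $G$ in $\prod_{S}C_{ns}^+(\ell)\times\prod_B(\F_\ell^\times\times\F_\ell^\times)$. An element is \emph{supported at $\ell$} if its other components are trivial.

\emph{Step 1: inertia.} The image of $J_\ell$ is supported at $\ell$. If $\ell\in B$ and $h$ is supported at $\ell$, then so is $h\cdot\pi_\ell h\pi_\ell^{-1}$, which is the scalar $\det h$. So the elements of $\overline G$ supported at $\ell$ include the $e_\ell$th powers in $C_{ns}(\ell)$ if $\ell\in S$, and the $e_\ell$th powers of scalars if $\ell\in B$. It follows that removing one prime from $S$ or $B$ divides $[G:U^*]$ by at least $(\ell^2-1)/6$ or $(\ell-1)/6$, respectively. We are therefore free to remove one prime.

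\emph{Step 2: primes with $e_\ell=4$.} If there are such primes in $S\cup B$, choose one, call it $\ell_*$, and remove it. Whenever $e_\ell=4$, put $\iota_\ell=\tau_\ell^2/2\in G$. At each other prime of $S\cup B$, this element lies in the torus, has determinant $1$, and has square $-1$. These conditions determine it up to sign.

We claim that for each remaining prime $\ell'$, the element $-1$ supported at $\ell'$ lies in $\overline G$. For $\ell'\in S$ this follows from Step 1, since $24\mid\ell'^2-1$. For $\ell'\in B$, the commutator $[\pi_{\ell'},\iota_{\ell_*}]$ is $-1$ at $\ell'$, is $1$ at the other primes of $B$, and is $\pm1$ at each prime of $S$. This proves the claim.

Now let $\ell$ be a remaining prime with $e_\ell=4$. The element $\iota_\ell\iota_{\ell_*}$ is $\pm1$ at every other prime of $S\cup B$. By the claim, its $\ell$-component $h$ alone lies in $\overline G$. If $\ell\in S$, then $h^2=-\tau_\ell^4/4$ generates the image of $J_\ell$, the group of fourth powers, so $h$ generates the squares in $C_{ns}(\ell)$. If $\ell\in B$, then $\det h=\chi(\tau_\ell)^2$ generates the squares in $\F_\ell^\times$.

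Together with Step 1, this shows that $\overline G$ contains $\prod_SC_\ell$, as well as all sixth powers of scalars.

\emph{Step 3: scalars of $3$-power order.} The Sylow $3$-subgroup $A$ of $\overline G$ lies in the product of the tori, and $\det A$ is the Sylow $3$-subgroup of $\prod_{S\cup B}\F_\ell^\times$, because $k$ is multiquadratic. The group $\Gamma$ acts on $A$ through an elementary abelian $2$-group, so $A$ is a sum of eigenspaces. The determinant is $\Gamma$-invariant, so it kills every eigenspace except $A^\Gamma$. Since $\Gamma$ acts nontrivially on each torus, $A^\Gamma$ consists of scalars. Hence it contains all scalars of $3$-power order. By Step 2, $\overline G$ contains all squares of scalars.

Let $G_1\subseteq G$ be the stabilizer of the image of $(x_\ell)$ in $X=\prod_SX_\ell$, and let $Y$ be the image of $G_1$ under $(\kappa_\ell)_{\ell\in B}$. Since $\overline G\supseteq\prod_SC_\ell$, Theorem \ref{ThmOrbits} gives
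\begin{equation}\label{EqTame}
[G:U^*]=[G:G_1]\cdot\prod_{\ell\in S}\#C_\ell\cdot\#Y\gg\#Y\cdot\prod_{\ell\in S}\ell^2.
\end{equation}
Moreover, $Y$ contains all squares in $\prod_B\F_\ell^\times$.

\emph{Step 4: quadratic characters.} For $\ell\in B$, let $\eta_\ell$ be the composite of $\kappa_\ell$ with the Legendre symbol. We claim that no three of the $\eta_\ell$ have the same restriction to $G_1$. Suppose that $B'\subseteq B$ is a set of three primes for which they do. As $-1\in G_1$, these primes are congruent modulo $4$.

The action of $G_\Q$ on $X$ has exponent dividing $6$, so $(g^2/\deg g)^3\in G_1$ for all $g\in\Gamma$. Hence $Q(g)=\eta_\ell(g^2/\deg g)$ does not depend on $\ell\in B'$. Scale $g$ so that $\deg g=m(g)$. If $\ell\nmid m(g)$, then $g$ is triangular modulo $\ell$. If $\ell\mid m(g)$, then $g$ has the shape $\left(\begin{smallmatrix}\ell a&b\\ \ell c&\ell a'\end{smallmatrix}\right)$, and the diagonal entries of $g^2$ are congruent to $-\det g$ modulo $\ell^2$. Therefore
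\begin{equation}\label{EqQ}
Q(g)=\leg{m(g)}{\ell}\ \text{ if }\ell\nmid m(g),\qquad Q(g)=\leg{-\chi(g)}{\ell}\ \text{ if }\ell\mid m(g).
\end{equation}
In particular, $Q(\pi_\ell)=\leg{\ell}{\ell'}$ for distinct $\ell,\ell'\in B'$. If the primes were $3$ modulo $4$, quadratic reciprocity would make the three signs $Q(\pi_\ell)$ pairwise different. So they are $1$ modulo $4$.

Next we show that for $\ell\in B'$,
\begin{equation}\label{EqDet}
\leg{\chi(g)}{\ell}=\leg{m(g)}{\ell}\qquad\text{whenever }\ell\nmid m(g).
\end{equation}
If $m(g)$ is also prime to a second prime $\ell'\in B'$, this follows by evaluating \eqref{EqQ} for $g$, $\pi_\ell$ and $g\pi_\ell$ at both $\ell$ and $\ell'$. In particular it holds for $g=\pi_{\ell'}$, using the third prime of $B'$. Both sides are multiplicative in $g$, so it holds in general.

If $\ell\in B'$ has $e_\ell\neq2$, then $m(\tau_\ell)\in\{1,2,3\}$. By \eqref{EqDet}, this number is a non-residue modulo $\ell$ and a residue modulo the other two primes of $B'$. That can happen for at most two primes, so some $\ell\in B'$ has $e_\ell=2$. If its reduction is ordinary, then $\ell$ splits in $\Q(\sqrt{-m(\tau_\ell)})$. As $\ell\equiv1\pmod4$, this makes $m(\tau_\ell)$ a nonzero residue modulo $\ell$, contrary to \eqref{EqDet}. So case (S2) holds, with $a=1$. Then $J_\ell\subseteq G_1$, and $\eta_\ell$ is nontrivial on $J_\ell$ while the other two characters are trivial on it. This contradiction proves the claim.

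Put $b=\#B$. By the claim, $Y$ modulo squares has order at least $\max(1,b/2)\geq(b+1)/3$. The elements $\pi_\ell$ show that $[k:\Q]\geq2^b$. Since $\prod_B(1-1/\ell)\geq1/(b+1)$, we obtain
\[
[k:\Q]\cdot\#Y\geq\frac{b+1}{3}\prod_{\ell\in B}(\ell-1)\geq\frac13\prod_{\ell\in B}\ell.
\]
Combining this with \eqref{EqTame} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $E/F$ be a non-CM $\Q$-curve. By Proposition \ref{PropFew} we may assume that there are at least four multiplicative primes, so that (A) holds. Let $S$ and $B$ be the sets of non-split and Borel primes dividing $t$.

For $\ell\mid t$, every element of $G\cap U$ has $1$ as an eigenvalue modulo $\ell$. If $\ell\in S$, the image of $G\cap U$ modulo $\ell$ therefore meets $C_{ns}(\ell)$ trivially. It has order at most $2$, and so fixes a nonzero vector $x_\ell$. If $\ell\in B$, one diagonal character $\kappa_\ell$ is trivial on $G\cap U$, since a group is not the union of two proper subgroups. The resulting group $U^*$ contains $G\cap U$ and every $P_\ell$. By \eqref{EqDegree} and Proposition \ref{PropTame},
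\begin{equation}\label{EqAssembly}
d\geq\frac12[k:\Q]\cdot[G:U^*]\prod_{\ell\mid t}\ind(P_\ell)\gg\prod_{\ell\in S}\ell^2\prod_{\ell\in B}\ell\prod_{\ell\mid t}\ind(P_\ell).
\end{equation}
Proposition \ref{PropWild} now gives $d\gg t\prod_\ell(1-\ell^{-2})\gg t$.

The statement about $T(d)$ follows from \eqref{EqCM}, because both families contain all curves with $j=0$.
\end{proof}

\section{The Proofs of Theorems \ref{ThmExp} and \ref{ThmSerre}}
In this section (B) holds, so there are no Borel primes. The inequality \eqref{EqAssembly} remains valid, and we only need to sharpen its local factors.

\begin{proof}[Proof of Theorem \ref{ThmExp}]
Let $\ell\mid t$. Write $E(F)[\ell^\infty]\cong\Z/\ell^a\Z\times\Z/\ell^b\Z$ with $a\leq b$, and put $\nu_\ell=\ell^{b+(a+b)/2}\leq t_\ell^{3/2}$. We must show that $d\gg\prod\nu_\ell$. By \eqref{EqAssembly}, it suffices to prove Proposition \ref{PropWild} with $\nu_\ell$ in place of $t_\ell$.

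For small $\ell$, Lemma \ref{LemH}(c) and \eqref{EqVolume} give $\ind(P_\ell)\gg t_\ell^2$. For full $\ell$ with $t_\ell\geq\ell^2$, we use \eqref{EqFull}. If $\ell$ is full and $t_\ell=\ell$, then $\SL_2(\Z_\ell)\cap U_\ell$ is unipotent modulo $\ell$, so $\ind(P_\ell)\geq\ell^2-1\geq\nu_\ell$.

Let $\ell$ be non-split. We first show that $P_\ell$ contains the scalars $1+\ell\Z_\ell$; compare \cite{LT22}. By the Schur--Zassenhaus theorem, the image of $G$ modulo $\ell$ lifts to a finite subgroup $\Delta$ of the $\ell$-adic image, of order prime to $\ell$. It is non-abelian by Proposition \ref{PropTypes}, so its centralizer consists of scalars. The map $\det\colon P_\ell\to1+\ell\Z_\ell$ is surjective and $\Delta$-invariant. Fixed points lift under a coprime action, so it remains surjective on $P_\ell^\Delta$. This gives the scalars.

Next, in case (S1) a point of order $\ell$ has valuation $1/(\ell^2-1)$ in the formal group, when $\ell$ has valuation $1$. This is smaller than the valuation of every coefficient of $[\ell](z)$ in degree less than $\ell^2$. By Newton polygons, a point of order $\ell^n$ has valuation $1/(\ell^{2n-2}(\ell^2-1))$. So $W_\ell$ permutes transitively the $\ell^{2n-2}$ points of order $\ell^n$ above a given point of order $\ell$. Hence a vertex of $\cT_\ell$ at distance $n\geq1$ from $\Lambda_0$ has a $P_\ell$-orbit of size $\ell^{n-1}$.

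The group $U_\ell$ fixes every lattice between $\Lambda_\ell$ and $\Lambda'_\ell$. Two of these are at distance $a+b$ from each other, so one is at distance $n\geq(a+b)/2$ from $\Lambda_0$. Scalars fix this vertex, and the scalars in $U_\ell$ form the group $1+\ell^b\Z_\ell$. Therefore
\[
\ind(P_\ell)\geq\ell^{n-1}\cdot\ell^{b-1}\geq\nu_\ell/\ell^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSerre}]
Assume (i). By Lemma \ref{LemH}(a) and (c), the group $G$ contains a subgroup of bounded index in $\SL_2(\widehat\Z)$. Since $\det G=\widehat\Z^\times$, it has bounded index in $\GL_2(\widehat\Z)$. Then \eqref{EqDegree} and \eqref{EqVolume} give $t\varphi(t)\ll d$, which implies (ii). Clearly (ii) implies (iii) and (iv).

Suppose (i) fails. Then there are arbitrarily large primes $\ell$ which are non-split for some non-CM curve $E_0/\Q$. The field $F=\Q(E_0[\ell])$ has degree between $\ell-1$ and $2(\ell^2-1)$, while $\#E_0(F)[\tors]\geq\ell^2$. So (iii) fails.

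For (iv) we use the construction in \cite[\S7]{Bou26}. Let $C\neq C'$ be subgroups of $E_0$ of order $\ell$. The composite $E_0/C\to E_0\to E_0/C'$ is an $F$-rational cyclic isogeny of degree $\ell^2$. The subgroup of order $\ell$ in its kernel is $E_0[\ell]/C$, which consists of $F$-rational points. So the whole kernel becomes rational over an extension of $F$ of degree at most $\ell$. Thus $E_0/C\in\cI_\Q$ has a point of order $\ell^2$ over a field of degree less than $2\ell^3$, and (iv) fails.
\end{proof}

\end{document}
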